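\documentclass[12pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,parskip}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\loops}{\mathscr{L}}
\newcommand{\tloops}{\widetilde{\mathscr{L}}}
\newcommand{\per}{\mathscr{P}}
\newcommand{\Lam}{{\textstyle\bigwedge^{\bullet}}}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\cst}{cst}

\title{The hypertoric duality interface as a Koszul class}
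\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This note gives a short proof of the theorem of McBreen, Sheshmani and Yau which recovers the elliptic duality interface of a hypertoric variety from a $K$-theory class $\xi$ on its loop space and the symplectic dual. It also derives the intertwining property of $\xi$ from one orthogonality relation. A normalising factor is corrected in each statement.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $X$ be a smooth hypertoric variety and $X^!$ its symplectic dual. They carry tautological line bundles $u_e$ and $\check u_e$, indexed by the same finite set $E$. The product of theta functions
\[ \fm=\prod_{e\in E}\vartheta(u_e\check u_e) \]
is called the duality interface. Fixing a torus fixed point in one factor of $X\times X^!$ turns it into a renormalised elliptic stable envelope of the other. Elliptic stable envelopes \cite{AO} and the idea of the interface are due to Aganagic and Okounkov. The hypertoric case is worked out by Smirnov and Zhou \cite{SZ}.

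McBreen, Sheshmani and Yau \cite{MSY} attach a Koszul class $\xi$ to any polarised pair of dual hypertorics. Their main theorem \cite[Theorem 8.3]{MSY} concerns the loop space $\tloops X$ of \cite{MSY2}, polarised by positive loops. It says that the resulting class $\xi(\loops^+)$ is the $q$-expansion $\fm^u$ of the interface, up to a fractional line bundle. Their second result \cite[Proposition 5.7]{MSY} says that $\xi$ intertwines $K$-theoretic stable envelopes in a limit. We reprove both, using the definitions of \cite{MSY} but none of its lemmas.

The main theorem is Theorem \ref{thm:main}. Its proof is that $\xi(\loops^+)$ and $\fm^u$ are both exterior algebras of
\[ S+\sum_{k>0}q^k(S+S^\vee),\qquad S=\sum_{e\in E} u_e\check u_e, \]
the second with a twist. In \cite{MSY} the expansion $\fm^u$ is constructed by lifting along the Kirwan surjection, and is shown to be well defined by localisation to fixed points. Exterior powers make both steps unnecessary. We also prove that the limit defining the loop class exists, which is asserted there without proof. The closing comparison with Jacobi's product is the one in \cite{MSY}. It was already a single line, so for this theorem the saving is modest and lies in the prerequisites.

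The saving is larger for the intertwining property, Proposition \ref{prop:int}, whose proof is the longest argument in \cite{MSY}. That proof uses a description of attracting sets, a support lemma, a degree bound and the limits of four kinds of factor. Here the off-diagonal terms are controlled by one list of integers with sum zero. Some entry must be positive, and any positive entry kills the term in the limit.

Both statements need a correction. For the positive loops as defined in \cite{MSY}, the fractional bundle is $(-1)^{|E|}\prod_e(u_e\check u_e)^{1/2}$. The printed factor $\prod_e(u_e\check u_e)^{-1/2}$ belongs to the opposite choice of zero modes, and we prove both formulas. In the intertwining property, the diagonal entries of the limit are $1$. Remarks \ref{rem:const} and \ref{rem:sign} show that these changes are forced.

A reader who wants only the main theorem needs Sections \ref{sec:taut} and \ref{sec:gale}, Definition \ref{def:xi}, and Sections \ref{sec:ell} and \ref{sec:loops}.

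\subsection{Acknowledgements}

Several ideas below are borrowed. Writing a theta class as an infinite exterior algebra is classical in the theory of the Witten genus \cite{W,AHS}. Lemma \ref{lem:M} is the usual degree argument \cite[Section 9]{O}, and it is put to the same use in \cite{MSY}. Lemma \ref{lem:fixed} is standard \cite{BD,SZ}. The relation \eqref{eq:orth} is a form of complementary slackness in linear programming, which Braden, Licata, Proudfoot and Webster \cite{BLPW} applied to Gale dual arrangements. Kononov and Smirnov \cite{KS} show for general mirror pairs that $K$-theoretic limits of the interface take stable envelopes to stable envelopes. Their argument goes through elliptic stable envelopes and is not used here.

\section{K-theoretic stable envelopes}

All $K$-groups have complex coefficients, and we adjoin roots of characters and line bundles when they are needed. For a vector bundle $W$ put $\Lam W=\sum_i(-1)^i\bigwedge^iW$. This takes sums to products, and a line bundle $z$ to $1-z$.

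Let $X$ be a symplectic resolution with an action of $\bA\times\C^\times_\hbar$. Here $\bA$ is a Hamiltonian torus with finitely many fixed points, and $\C^\times_\hbar$ scales the symplectic form. The Euler pairing is given by the localisation formula
\[ \langle\gamma,\gamma'\rangle=\sum_{p\in X^{\bA}}\frac{\gamma|_p\,\gamma'|_p}{\Lam T_p^\vee X}. \]
A cocharacter of $\bA$ is \emph{generic} if it pairs nontrivially with every tangent weight at every fixed point. Fix a generic cocharacter $\sigma$, which splits $T_pX$ as $T_{>0}+T_{<0}$. Fix also a polarisation $P$, so that $TX=P+\hbar P^\vee$, and a slope $\cL\in\operatorname{Pic}_{\bA}(X)\otimes\mathbb{Q}$. We take the slope to be generic, meaning that $\cL_p/\cL_r$ is not an integral character of $\bA$ when $p\neq r$.

For hypertoric $X$ these data determine stable envelopes $\Stab(p)=\Stab_{\sigma,P,\cL}(p)$; see \cite[Section 9]{O} and \cite{H}. We use only two of their defining conditions, normalised as in \cite{MSY}:
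\begin{gather}
\Stab(p)|_p=(-1)^{\rk P_{>0}}\left(\frac{\det T_{<0}}{\det P|_p}\right)^{1/2}\Lam T_{<0}^\vee, \label{eq:norm}\\
\deg_{\bA}\big(\Stab(p)|_r\,\cL_p\big)\subset\deg_{\bA}\big(\Stab(r)|_r\,\cL_r\big). \label{eq:deg}
\end{gather}
Here $\deg_{\bA}$ is the convex hull of the $\bA$-weights. The weights of each $\Stab(p)|_r$ are integral.

\begin{lemma}\label{lem:M}
Restrict the matrix
\[ M_{pr}=\frac{\Stab(p)|_r\,\cL_p}{\Stab(r)|_r\,\cL_r} \]
along any generic cocharacter $\tau(t)$ of $\bA$. Then $M$ tends to the identity as $t\to\infty$.
\end{lemma}

\begin{proof}
The diagonal entries are $1$, so let $p\ne r$. By \eqref{eq:norm}, the denominator is a monomial times a product of factors $1-z$, where each $z$ has nonzero $\tau$-weight. Hence $\tau$ attains its maximum on the polytope of the denominator at a single vertex. By \eqref{eq:deg}, the weights of the numerator lie in this polytope. None of them is that vertex, because $\cL_p/\cL_r$ is not integral. So the numerator has smaller degree in $t$ than the denominator.
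\end{proof}

\section{Hypertoric varieties}

\subsection{Tautological bundles}\label{sec:taut}

Fix a unimodular exact sequence of tori
\[ 1\to\bG\to\bD=(\C^\times)^E\to\bA\to1 \]
and a generic character $\eta$ of $\bG$. Let $\bD$ act on $V=\C^E$ in the standard way, and let $\C^\times_\hbar$ scale the fibres of $T^*V$. A point of $T^*V$ is semistable if $\eta$ is a nonnegative combination of the $\bG$-weights of its nonzero components. The group $\bG$ acts freely on such points. With $\mu$ its moment map, the hypertoric variety is $X=\mu^{-1}(0)^{ss}/\bG$.

Let $x_e,y_e$ be the Darboux coordinates on $T^*V$. As in \cite[Section 4.1]{MSY}, $u_e$ is the line bundle on $X$ induced by the character of the \emph{function} $x_e$. This character is the inverse of the $e$-th coordinate of $\bD$. The function $y_e$ gives the bundle $\hbar^{-1}u_e^{-1}$.

\subsection{Gale duality}\label{sec:gale}

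Fix a generic cocharacter $\zeta$ of $\bA$, and view it as a character of $\bA^\vee$. The dual sequence $1\to\bA^\vee\to\bD^\vee\to\bG^\vee\to1$ and the character $\zeta$ define the hypertoric variety $X^!$. This sign of $\zeta$ is the one in force in Sections 5 and 8 of \cite{MSY}.

We always let $\C^\times_\hbar$ act on $X^!$ through $\hbar\mapsto\hbar^{-1}$. The dual coordinates $\check x_e,\check y_e$ then give line bundles $\check u_e$ and $\hbar\check u_e^{-1}$. We work in the $\lambda$-ring
\[ \cK=K_{\bA\times\C^\times_\hbar}(X)\otimes_{\C[\hbar^{\pm1}]}K_{\bG^\vee\times\C^\times_\hbar}(X^!). \]
The external product carries identities in $\cK$ to $K_{\bA\times\bG^\vee\times\C^\times_\hbar}(X\times X^!)$.

\subsection{Fixed points}

Write $0\to\mathfrak g_\Z\to\Z^E\to\mathfrak a_\Z\to0$ for the cocharacter lattices, and identify $\Z^E$ with its dual. A \emph{base} is a subset $b\subset E$ for which $\Z^b\to\mathfrak a_\Z$ is an isomorphism. Equivalently, $\bG\to(\C^\times)^{E\setminus b}$ is an isomorphism.

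A cocharacter $\sigma$ of $\bA$ has a unique lift $\sigma^b\in\Z^E$ supported on $b$. Likewise $\eta$ has a unique extension $\eta^b\in\Z^E$ supported on $E\setminus b$. Genericity of $\zeta$ and $\eta$ means that, for every base, the supports of $\zeta^b$ and $\eta^b$ are exactly $b$ and $E\setminus b$.

\begin{lemma}\label{lem:fixed}
Fixed points $p\in X^{\bA}$ correspond bijectively to bases $b=b_p$, and the following hold.
\begin{enumerate}
\item A cocharacter $\sigma$ of $\bA$ acts on $u_e|_p$ with weight $-\sigma^b_e$.
\item We have $u_e|_p=1$ if $\eta^b_e>0$, and $u_e|_p=\hbar^{-1}$ if $\eta^b_e<0$.
\item We have $T_pX=\sum_{e\in b}(u_e^{-1}+\hbar u_e)|_p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a point of $\mu^{-1}(0)^{ss}$ and let $b=\{e: x_e=y_e=0\}$. The map $\bG\to(\C^\times)^{E\setminus b}$ is injective, since $\bG$ acts freely. It is surjective exactly when the image of the point in $X$ is fixed. In that case $\mu=0$ forces $x_ey_e=0$ for all $e$. Semistability then says that $x_e\neq0$ when $\eta^b_e>0$ and $y_e\neq0$ when $\eta^b_e<0$. For each base these conditions describe one $\bG$-orbit, which gives the bijection.

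The lift $\sigma^b$ fixes this orbit pointwise, which gives (1). A nonvanishing coordinate trivialises its line bundle, which gives (2). Finally, the reduction gives $TX=\sum_e(u_e^{-1}+\hbar u_e)-(1+\hbar)\dim\bG$. By (2), each of the $\dim\bG$ indices $e\notin b$ contributes $1+\hbar$, which gives (3).
\end{proof}

We write $\zeta^p,\eta^p$ for $\zeta^{b_p},\eta^{b_p}$, and $p^!\in X^!$ for the fixed point with base $E\setminus b_p$. The lemma applies to $X^!$ with $\zeta$ and $\eta$ exchanged and $\hbar$ inverted. Thus $\eta$ acts on $\check u_e|_{p^!}$ with weight $-\eta_e^p$, and
\begin{equation}\label{eq:dualres}
\check u_e|_{p^!}=1\ \text{ if }\zeta^p_e>0,\qquad \check u_e|_{p^!}=\hbar\ \text{ if }\zeta^p_e<0.
\end{equation}

\section{The class \texorpdfstring{$\xi$}{xi}}

\begin{definition}[\cite{MSY}]\label{def:xi}
Let $V'\subset T^*V$ be a coordinate Lagrangian. For each coordinate of $V'$, multiply its line bundle by that of the matching dual coordinate. This gives $u_e\check u_e$ for $x_e$ and $(u_e\check u_e)^{-1}$ for $y_e$. The class $\xi(V')$ is $\Lam$ of the sum of these products. In particular
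\[ \xi:=\xi(V)=\Lam S,\qquad S:=\sum_{e\in E}u_e\check u_e. \]
\end{definition}

The polarisation of $X$ opposite to the one induced by $V$ is $P=\hbar(\sum_eu_e-\dim\bG)$. Let $P^!$ be its analogue on $X^!$. Fix generic slopes $\cL$ and $\cL^!$, and abbreviate
\[ \Stab=\Stab_{\zeta,P,\cL},\qquad \Stab^!=\Stab_{\eta,P^!,\cL^!}. \]
Limits in this section are taken along the cocharacter $t\mapsto(\zeta(t),\eta(t)^{-1})$ of $\bA\times\bG^\vee$.

\begin{proposition}\label{prop:int}
For all $p,r\in X^{\bA}$,
\[ \lim_{t\to\infty}\ \cL_p\,\cL^!_{r^!}\,\Big\langle \cL^{-1}\otimes\xi\otimes(\cL^!)^{-1},\ \Stab(p)\otimes\Stab^!(r^!)\Big\rangle=\delta_{pr}. \]
\end{proposition}

\begin{proof}
Let $M$ and $M^!$ be the matrices of Lemma \ref{lem:M} for $X$ and $X^!$, both indexed by $X^{\bA}$. Put
\[ C_{pr}=\xi|_{p\times r^!}\cdot\frac{\Stab(p)|_p}{\Lam T^\vee_pX}\cdot\frac{\Stab^!(r^!)|_{r^!}}{\Lam T^\vee_{r^!}X^!}. \]
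By the localisation formula, the expression under the limit is the $(p,r)$ entry of $MC(M^!)^{\mathsf T}$. The outer factors tend to the identity by Lemma \ref{lem:M}, and the middle one does so by the next lemma.
\end{proof}

\begin{lemma}
We have $C_{pp}=1$, and $C_{pr}\to0$ for $p\neq r$.
\end{lemma}

\begin{proof}
Write $\ell_e^{pr}=u_e|_p\,\check u_e|_{r^!}$, and let $\nu_p$ be the number of negative entries of $\zeta^p+\eta^p$. At $p$ we have $\det P=\prod_{e\in b_p}\hbar u_e\prod_{e\notin b_p}u_e$. By \eqref{eq:norm} and Lemma \ref{lem:fixed}, the ratio $\Stab(p)|_p/\Lam T_p^\vee X$ is therefore the product over $e\in E$ of
\[ \frac1{1-u_e}\ \ (\zeta^p_e>0),\qquad
\frac{-\hbar^{-1/2}u_e^{-1}}{1-\hbar^{-1}u_e^{-1}}=\frac{\hbar^{1/2}}{1-\hbar u_e}\ \ (\zeta^p_e<0),\qquad
u_e^{-1/2}\ \ (e\notin b_p). \]
By \eqref{eq:dualres} and Lemma \ref{lem:fixed}(2), this product is $\hbar^{\nu_p/2}\prod_{e\in b_p}(1-\ell_e^{pp})^{-1}$. The same computation applies to $X^!$, with $\hbar$ inverted. Hence
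\begin{equation}\label{eq:C}
C_{pr}=\hbar^{(\nu_p-\nu_r)/2}\,\frac{\prod_{e\in E}(1-\ell_e^{pr})}{\prod_{e\in b_p}(1-\ell_e^{pp})\prod_{e\notin b_r}(1-\ell_e^{rr})},
\end{equation}
and $C_{pp}=1$.

Now let $p\neq r$. The vector $\zeta^p-\zeta^r$ lies in $\mathfrak g_\Z$, and $\eta^p-\eta^r$ annihilates $\mathfrak g_\Z$. Also $\zeta^p\cdot\eta^p=\zeta^r\cdot\eta^r=0$, since the supports are disjoint. Expanding $(\zeta^p-\zeta^r)\cdot(\eta^p-\eta^r)=0$ gives
\begin{equation}\label{eq:orth}
\sum_e\zeta^r_e\eta^p_e+\sum_e\zeta^p_e\eta^r_e=0.
\end{equation}
Any $e\in b_p\setminus b_r$ gives a nonzero term, so some term is positive.

If $\zeta^r_e\eta^p_e>0$, then $(u_e|_p,\check u_e|_{r^!})$ is $(1,1)$ or $(\hbar^{-1},\hbar)$. So $\ell^{pr}_e=1$ and $C_{pr}=0$.

If $\zeta^p_e\eta^r_e>0$, put $a=-\zeta^p$ and $c=\eta^r$. Each $\ell^{pr}_i$ is a power of $\hbar$ times $t^{a_i+c_i}$. Writing $n_+=\max(n,0)$, the degree of \eqref{eq:C} in $t$ is at most
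\[ \sum_{i\in E}\big((a_i+c_i)_+-(a_i)_+-(c_i)_+\big). \]
No summand is positive. The summand $i=e$ is negative, because $a_e$ and $c_e$ have opposite signs. So $C_{pr}\to0$.
\end{proof}

\begin{remark}\label{rem:const}
The diagonal limit printed in \cite[Proposition 5.7]{MSY} is a product of powers of $\hbar/(1-\hbar)$ and $\hbar^{-1}/(1-\hbar^{-1})$. It has a pole at $\hbar=1$ unless both exponents vanish. No such pole can occur. Every denominator in the localisation formula is a product of terms $1-\hbar^jt^m$ with $m\neq0$, so any finite limit is a Laurent polynomial in $\hbar^{1/2}$. The factors $1-\hbar^{\pm1}$ in \cite{MSY} come from summands of the polarisations which have trivial Hamiltonian weight, and these cancel in the tangent spaces.
\end{remark}

\section{The duality interface over the Tate curve}\label{sec:ell}

The odd theta function has the expansion
\[ \vartheta(z)=(z^{1/2}-z^{-1/2})\prod_{k>0}(1-q^kz)(1-q^kz^{-1}). \]
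The theta class of a sum of line bundles $W=\sum_i z_i$ is $\prod_i\vartheta(z_i)$. Its \emph{uniformization} $\vartheta^u(W)$ is the same product, read as a $q$-series in $K$-theory. Since $z^{1/2}-z^{-1/2}=-z^{-1/2}(1-z)$, we have
\begin{equation}\label{eq:theta}
\vartheta^u(W)=(-1)^{\rk W}(\det W)^{-1/2}\ \Lam W\ \prod_{k>0}\Lam\big(q^kW+q^kW^\vee\big).
\end{equation}
The right side involves only $W$ and the square root $(\det W)^{1/2}=\prod_iz_i^{1/2}$. There is thus no independence of a lift or of a splitting to check. Adjoining the square roots is a free ring extension, so it loses no information.

The duality interface $\fm$ is the theta class of the bundle $S$ of Definition \ref{def:xi}. Its uniformization is $\fm^u=\vartheta^u(S)$.

\section{The class \texorpdfstring{$\xi$}{xi} on loop spaces}\label{sec:loops}

The first three subsections recall the definitions of \cite[Section 8]{MSY}. The last one contains the theorem and its proof.

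\subsection{The loop space and its dual}

Let $\tloops_NX$ be the reduction of $T^*\C^{E\times[-N,N]}$ at $\eta$ by the diagonal action of $\bG$. These varieties form a chain of closed embeddings, which starts with the constant loops $\tloops_0X=X$ and has limit $\tloops X$. The coordinates are Fourier modes $x_{e,k}$ and $y_{e,k}$, with $x_{e,k}$ conjugate to $y_{e,-k}$. The torus $\C^\times_q$ rotates loops. The line bundles of $x_{e,k}$ and $y_{e,k}$ are $q^ku_e$ and $q^k\hbar^{-1}u_e^{-1}$, where $u_e$ is the bundle of $x_{e,0}$. Restriction along the chain preserves $u_e$. Put
\[ K_N=K_{\bA\times\C^\times_\hbar\times\C^\times_q}(\tloops_NX). \]

On the dual side, let $Z_N$ be the fibre product of copies of $X^!$, indexed by $[-N,N]$, over the moment map $X^!\to\mathfrak g$. The $K$-theory of the periodisation $\per X^!$ is defined as the direct limit along the projections
\[ \per K(X^!)=\varinjlim_N K^\circ_{(\bG^\vee)^{[-N,N]}\times\C^\times_\hbar}(Z_N), \]
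where $K^\circ$ is the $K$-group of perfect complexes. Let $\check u_{e,k}$ be the pullback of $\check u_e$ from the $k$-th factor. The dual coordinates matching $x_{e,k}$ and $y_{e,k}$ have line bundles $\check u_{e,k}$ and $\hbar\check u_{e,-k}^{-1}$. The diagonals $X^!\to Z_N$ give a ring map $\Delta^*$ with $\Delta^*\check u_{e,k}=\check u_e$.

\subsection{The completed tensor product}

Completion at $q=0$ requires lattices. These are $\C[q,\hbar^{\pm1}]$-subalgebras $K_N^+\subset K_N$, preserved by restriction, such that
\[ K_N=K_N^+[q^{-1}],\qquad K_0^+=K_{\bA\times\C^\times_\hbar}(X)[q]. \]
One may take the classes which are polynomial in $q$ on the $\C^\times_q$-fixed locus. In \cite{MSY} polynomiality is tested at torus fixed points. Our proof applies to every choice.

Put $R_N=K_N\otimes_{\C[\hbar^{\pm1}]}\per K(X^!)$, and let $R_N^+\subset R_N$ be the image of $K_N^+\otimes\per K(X^!)$. Let $R_N^\wedge$ be the $q$-adic completion of $R_N^+$, with $q$ then inverted. The completed tensor product is $\varprojlim_NR_N^\wedge$. Restriction to constant loops and to the diagonal is the composite
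\begin{equation}\label{eq:res}
(\cst\times\Delta)^*:\ \varprojlim_NR_N^\wedge\longrightarrow R_0^\wedge\xrightarrow{\ 1\otimes\Delta^*\ }\cK((q)).
\end{equation}

\subsection{Positive loops}

The positive loops $\loops^+$ form the Lagrangian with coordinates $x_{e,k}$ for $k\geq0$ and $y_{e,k}$ for $k>0$. Definition \ref{def:xi} assigns to its $N$-th truncation the class $\xi_N=f_0f_1\cdots f_N\in R_N$, where
\[ f_0=\prod_e(1-u_e\check u_{e,0}),\qquad f_k=\prod_e(1-q^ku_e\check u_{e,k})(1-q^ku_e^{-1}\check u_{e,-k}^{-1})\quad(k>0). \]
We write $\loops^+_y$ for the variant with zero modes $y_{e,0}$ in place of $x_{e,0}$. This changes only $f_0$, in which each $u_e\check u_{e,0}$ is inverted.

\subsection{Comparison with the duality interface}

\begin{theorem}\label{thm:main}
For either polarisation, the classes $\xi_N$ converge level by level to an element of the completed tensor product. The images of these limits under \eqref{eq:res} are
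\[ \xi(\loops^+)=(-1)^{|E|}\prod_e(u_e\check u_e)^{1/2}\cdot\fm^u,\qquad
\xi(\loops^+_y)=\prod_e(u_e\check u_e)^{-1/2}\cdot\fm^u. \]
\end{theorem}

\begin{proof}
Fix a level $n$. For $N\ge n$, the image of $\xi_N$ in $R_n$ is again $f_0\cdots f_N$. Choose $c\geq0$ with $q^cu_e^{\pm1}\in K_n^+$ for all $e$. Then $f_k\in1+q^{k-c}R_n^+$ for $k>c$, so $\prod_kf_k$ converges in $R_n^\wedge$. The restriction maps are continuous and preserve each $f_k$, so these limits define an element of $\varprojlim_nR_n^\wedge$.

The map \eqref{eq:res} is continuous and sends $u_e\check u_{e,k}$ to $u_e\check u_e$. Hence
\[ \xi(\loops^+)=\Lam S\ \prod_{k>0}\Lam\big(q^kS+q^kS^\vee\big), \]
which is $(-1)^{|E|}(\det S)^{1/2}\,\fm^u$ by \eqref{eq:theta}. For $\loops_y^+$ the first factor becomes $\Lam S^\vee=(-1)^{|E|}(\det S)^{-1}\Lam S$, which gives the second formula.
\end{proof}

\begin{remark}\label{rem:sign}
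The statement of \cite[Theorem 8.3]{MSY} combines the first polarisation with the second factor. The two classes differ whenever $E\neq\emptyset$. To see this, set $q=0$ and restrict to $p\times p^!$. By Lemma \ref{lem:fixed}(1), the $u_e\check u_e$ restrict to a basis of the characters of $\bA\times\bG^\vee$. So both classes are nonzero there, and their ratio $\prod_e(-u_e\check u_e)$ is not $1$.
\end{remark}

\end{document}
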